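\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\begin{document}
\title[Rigid pseudo-rotations on $\T^2$: short proofs]{Short proofs of the rigidity of pseudo-rotations on the two-torus and of the answer to a question of Norton--Sullivan}
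\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the rigidity theorems of Wang and Zhang for conservative pseudo-rotations of $\T^2$, including the H\"older case and the non-Brjuno case. Their displacement estimate is obtained by packing the iterates of a free disc into a rectangle. The effective closing lemma that they quote is replaced by one application of Brouwer's fixed point theorem to a product of boxes.

We also give a short construction of a minimal conservative diffeomorphism of $\T^d$ that is semi-conjugate, but not conjugate, to a translation.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Poincar\'e and Denjoy, an orientation-preserving $C^2$ circle diffeomorphism without periodic points is conjugate to a rotation. In particular, some of its iterates come uniformly close to the identity. On surfaces this recurrence can survive when no conjugacy exists. A map $f$ is called \emph{$C^k$-rigid} if $f^{n_j}\to\Id$ in the $C^k$ topology for some sequence $n_j\to\infty$. Bramham \cite{Br} proved $C^0$-rigidity for smooth pseudo-rotations of the disc with very Liouvillean rotation number. Avila, Fayad, Le Calvez, Xu and Zhang \cite{A} proved $C^{r-1}$-rigidity for $C^r$ pseudo-rotations of the disc with non-Brjuno rotation number. Wang and Zhang \cite{WZ} carried these results over to $\T^2=\R^2/\Z^2$. Our purpose is to give a simpler proof of their theorems.

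Let $f$ be a homeomorphism of $\T^2$ isotopic to the identity, with a lift $\tilde f$ to $\R^2$. It is a \emph{pseudo-rotation} with rotation vector $\omega$ if the rotation set of $\tilde f$ in the sense of \cite{MZ} is $\{\omega\}$. Equivalently, the \emph{deviation}
\[
\Delta_n(z)=\tilde f^n(z)-z-n\omega
\]
is $o(n)$ uniformly in $z$. The pseudo-rotation is \emph{irrational} if $\omega\notin\Q^2$, and it then has no periodic point. It has \emph{bounded mean motion} if $\Delta_n(z)$ is bounded over all $n\ge0$ and $z\in\R^2$. It has \emph{bounded deviation parallel to} $v\neq0$ if $\langle\Delta_n(z),v^\perp\rangle$ is bounded, where $v^\perp=(-v_2,v_1)/\norm v$. We write $\norm{\cdot}_{\T^d}$ for the distance to $\Z^d$, and call $\omega\in\R^d$ \emph{super-Liouvillean} if $\liminf_n n^{-1}\ln\norm{n\omega}_{\T^d}=-\infty$. Semi-irrational vectors, their character vectors and the strong non-Brjuno type are recalled in Section \ref{sec:semi}.

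\begin{defn}
An irrational pseudo-rotation $f$ satisfies the \emph{boundedness condition} if one of the following holds:
\begin{enumerate}
\item[(B1)] $f$ has bounded mean motion;
\item[(B2)] $\omega$ is semi-irrational, and some iterate $f^\ell$, $\ell\geq1$, has bounded deviation parallel to a character vector of $\omega$.
\end{enumerate}
\end{defn}

The following two statements contain \cite[Theorems 1 and 2]{WZ}.

\begin{thm}\label{thm:holder}
Let $f$ be an area-preserving irrational pseudo-rotation of $\T^2$ satisfying the boundedness condition. If $f$ is H\"older with exponent $a\in(0,1]$ and
\begin{equation}\label{eq:strong}
\liminf_{n\to\infty}n^{-1}a^n\ln\norm{n\omega}_{\T^2}=-\infty,
\end{equation}
then $f$ is $C^0$-rigid.
\end{thm}

\begin{thm}\label{thm:smooth}
Let $f$ be an area-preserving irrational pseudo-rotation of $\T^2$ satisfying the boundedness condition. Assume that $f$ is a $C^r$ diffeomorphism, $2\le r\le\infty$, and that there are positive integers $n_j$ with
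\begin{equation}\label{eq:arith}
n_{j+1}\ge e^{n_j^2}\qquad\text{and}\qquad\sum_j\frac1{n_j}\ln\frac1{\norm{n_j\omega}_{\T^2}}=\infty .
\end{equation}
Then $f$ is $C^{r-1}$-rigid ($C^\infty$-rigid if $r=\infty$). Condition \eqref{eq:arith} holds in each of the following cases:
\begin{enumerate}
\item $\omega$ is super-Liouvillean;
\item $\omega$ is semi-irrational of strong non-Brjuno type.
\end{enumerate}
\end{thm}

We keep the overall plan of \cite{A,WZ}: bound the area of the discs displaced by $f^n$, bound the derivatives of $f^n$, and interpolate. All the difficulty lies in the two bounds, and we prove both from scratch.

In \cite{WZ} the first bound is obtained from a first return map, Franks' lemma, a count of lattice points, the ergodic theorem and Kac's lemma. The recent work of Chang, Wang and Zhou \cite{CWZ}, which treats a different deviation condition, also goes through first returns, lattice points and Kac's lemma. We work in the plane instead. There the first $N$ iterates of a displaced disc are disjoint and fit into a rectangle, and comparing areas gives the bound at once (Proposition \ref{prop:area}).

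For the second bound, \cite{WZ} quotes the growth gap theorem \cite[Theorem C]{A}, which rests on an effective form of Katok's closing lemma \cite{K}. The proof in \cite{A}, like its recent extension to $C^{1,\beta}$ maps by Wang and Yu \cite{WY}, follows a stable and an unstable direction, controls the angle between them, and shows that a small box returns hyperbolically. For rigidity it does not matter whether the periodic point is hyperbolic. We follow a single tangent vector, so that the derivative is triangular in orthonormal frames, and we find the periodic orbit by Brouwer's fixed point theorem (Proposition \ref{prop:closing}). No stable direction, angle estimate, cone field or graph transform is needed.

Several ingredients of that argument are borrowed. The selection of an orbit segment by Pliss's lemma \cite{P} and the pigeonhole principle comes from \cite{A}. Boxes of varying size are standard in Pesin theory \cite{K,CP}. Solving for the expanding coordinate backwards and for the contracting one forwards is Perron's method, and topological versions of it are familiar from the theory of covering relations \cite{ZG}.

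The other result named in the title of \cite{WZ} concerns a question of Norton and Sullivan \cite{NS}: does smoothness force a semi-conjugacy to a minimal translation to be a homeomorphism? The answer is negative by \cite[Theorem 5]{WZ}, and Wang and Yang \cite{WYa} gave a real-analytic counterexample. We reprove both results.

\begin{thm}\label{thm:example}
For every $d\ge2$ there is a real-analytic, volume-preserving, minimal diffeomorphism of $\T^d$ that is semi-conjugate to a translation by a map homotopic to the identity, but is not topologically conjugate to any translation. Its rotation vector is super-Liouvillean.
\end{thm}

Like \cite{WZ,WYa}, we use the Anosov--Katok method \cite{AK}. Those papers build in a failure of equicontinuity, and then obtain the semi-conjugacy from a theorem of J\"ager \cite{J}. We obtain it directly as a uniform limit of the conjugacies, as in the Denjoy--Rees technique \cite{BCL}. It is non-injective because each step halves the distance between two marked points, and two sinusoidal shears suffice for this.

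Section \ref{sec:pre} collects the preliminaries. The two bounds are proved in Sections \ref{sec:disp} and \ref{sec:growth}, Theorems \ref{thm:holder} and \ref{thm:smooth} in Section \ref{sec:proofs}, and Theorem \ref{thm:example} in Section \ref{sec:example}. We do not revisit the applications to centralizers in \cite{WZ}.

\section{Preliminaries}\label{sec:pre}

Vectors carry the Euclidean norm, $\dist$ is the flat distance on the torus, and $\norm{D^sg}$ is the supremum of the operator norm of the $s$-th derivative of $g$.

\subsection{Semi-irrational vectors}\label{sec:semi}

A vector $\omega\in\R^2\setminus\Q^2$ is \emph{semi-irrational} if $\langle c,\omega\rangle\in\Q$ for some primitive $c\in\Z^2$. Let $q\geq1$ be the denominator of this rational number. The vectors $\pm v$, where $v=(c_2,-c_1)$, are the \emph{character vectors} of $\omega$. Choose $b\in\Z^2$ with $\langle b,v\rangle=1$ and put $\alpha=q\langle b,\omega\rangle$. The vector $q\omega-\alpha v$ has integer scalar products with $b$ and $c$, which form a basis of $\Z^2$. Hence
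\begin{equation}\label{eq:alpha}
q\omega-\alpha v\in\Z^2 ,
\end{equation}
and $\alpha$ is irrational. The denominators $q_k$ of the best rational approximations of $\alpha$ satisfy $q_{k+2}\ge2q_k$ and $\norm{q_k\alpha}_\T<1/q_{k+1}$. As in \cite{WZ}, $\omega$ is of \emph{strong non-Brjuno type} if $\sum_kq_k^{-1}\ln q_{k+1}=\infty$.

\subsection{The arithmetic condition}

The next lemma is the last assertion of Theorem \ref{thm:smooth}. The threshold $\sqrt{q_k}$ is taken from the proof of \cite[Lemma 3.2]{A}.

\begin{lem}\label{lem:arith}
Condition \eqref{eq:arith} holds in cases (1) and (2) of Theorem \ref{thm:smooth}.
\end{lem}

\begin{proof}
In case (1), take a sufficiently sparse sequence with $\norm{n_j\omega}_{\T^2}\le e^{-n_j}$.

In case (2), the terms of $\sum q_k^{-1}\ln q_{k+1}$ with $\ln q_{k+1}\le\sqrt{q_k}$ have a finite sum. List the remaining denominators as $m_1<m_2<\cdots$. Then $m_{j+1}>e^{\sqrt{m_j}}$ and $\sum m_j^{-1}\ln(1/\norm{m_j\alpha}_\T)=\infty$. By \eqref{eq:alpha} we have $\norm{qm_j\omega}_{\T^2}\le\norm v\,\norm{m_j\alpha}_\T$. Since $\sum1/m_j<\infty$, the series in \eqref{eq:arith} diverges for the sequence $(qm_j)$. It therefore diverges along the even or along the odd indices. Finally, $qm_{j+2}\ge\exp\exp(\sqrt{m_j}/2)\ge e^{(qm_j)^2}$ for large $j$.
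\end{proof}

\subsection{Two classical results}

Apart from Brouwer's fixed point theorem, we quote only the following two facts. The first goes back to Brouwer, and is the case of a single disc in \cite[Proposition 1.3]{F}.

\begin{lem}\label{lem:brouwer}
Let $F$ be an orientation-preserving homeomorphism of $\R^2$ without fixed points. If $D$ is an open topological disc with $F(D)\cap D=\emptyset$, then the sets $F^k(D)$, $k\in\Z$, are pairwise disjoint.
\end{lem}

The second is the Hadamard--Kolmogorov interpolation inequality (see \cite[II.2.2]{H}). For each integer $s\ge2$ there is a constant $C$ such that every $C^s$ map $\varphi:\T^2\to\R^2$ satisfies
\begin{equation}\label{eq:interp}
\norm\varphi_{C^{s-1}}\le C\norm\varphi_{C^0}^{1/s}\norm\varphi_{C^s}^{1-1/s}.
\end{equation}

\section{Estimate on the displacement}\label{sec:disp}

\begin{prop}\label{prop:area}
Let $F$ be a lift of an area-preserving pseudo-rotation of $\T^2$, with rotation vector $\rho\ne0$. Assume that
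\begin{equation}\label{eq:strip}
|\langle F^k(z)-z,\rho^\perp\rangle|\le\kappa\qquad\text{for all }k\ge0,\ z\in\R^2 .
\end{equation}
Then every bounded open disc $D\subset\R^2$ with $F(D)\cap D=\emptyset$ satisfies
\[
\area(D)\le(2\kappa+\diam D)\norm\rho .
\]
\end{prop}

\begin{proof}
Since $\rho\ne0$, the map $F$ has no fixed point. By Lemma \ref{lem:brouwer}, the discs $D,F(D),\dots,F^{N-1}(D)$ are disjoint. They all have the same area. They lie in a rectangle of length $N\norm\rho+o(N)$ in the direction $\rho$ and of width $2\kappa+\diam D$ in the direction $\rho^\perp$. Thus
\[
N\area(D)\le\bigl(N\norm\rho+o(N)\bigr)(2\kappa+\diam D).
\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

\begin{cor}\label{cor:disp}
Let $f$ be an area-preserving irrational pseudo-rotation satisfying the boundedness condition. There is $C_0\ge1$ such that, for every $n\geq1$ with $\delta_n:=C_0\norm{n\omega}_{\T^2}^{1/2}\le1$,
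\[
d_{C^0}(f^n,\Id)\le\delta_n+\sup_{\dist(x,y)\le\delta_n}\dist(f^n(x),f^n(y)).
\]
\end{cor}

\begin{proof}
Let $F$ be a lift of $f^n$ whose rotation vector $\rho\in n\omega+\Z^2$ has norm $\norm{n\omega}_{\T^2}>0$. Then $F^k(z)-z=k\rho+\Delta_{nk}(z)$. Under (B1), this gives \eqref{eq:strip} with $\kappa$ independent of $n$.

Under (B2), $\Delta_m$ and $\Delta_{\ell\lfloor m/\ell\rfloor}$ differ by a bounded amount, so $f$ itself has bounded deviation parallel to $v$. Moreover $\langle c,\rho\rangle\in q^{-1}\Z$, so $\rho$ is parallel to $v$ as soon as $\norm\rho<1/(q\norm c)$. This last inequality follows from $\delta_n\le1$ if $C_0$ is large. So \eqref{eq:strip} again holds with $\kappa$ independent of $n$.

Take also $C_0^2\ge\kappa+1$. The round disc $D$ of radius $\delta_n$ about any $z\in\R^2$ has area $\pi\delta_n^2>(2\kappa+2)\norm\rho$. By Proposition \ref{prop:area}, there is $w\in D$ with $F(w)\in D$. Project $z$ and $w$ to points $x,y\in\T^2$, and use $\dist(f^n(x),x)\le\dist(f^n(x),f^n(y))+\dist(f^n(y),x)$.
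\end{proof}

\section{Estimate on the growth of the derivatives}\label{sec:growth}

\subsection{A closing lemma}

The following is a version of \cite[Theorem 4]{A} on the torus, with explicit constants and without the assertion that the periodic point is hyperbolic.

\begin{prop}\label{prop:closing}
Let $L\ge2^{10}$, and let $g$ be a $C^2$ diffeomorphism of $\T^2$ with $\det Dg\equiv1$, $\norm{Dg}\le L$ and $\norm{D^2g}\le L^3$. If $\norm{Dg^N}\ge L^{0.95N}$ for some $N\ge L^{35}$, then $g$ has a periodic point.
\end{prop}

\begin{proof}
\emph{Step 1: a returning segment.} Choose a point $x_0$ and a unit vector $u_0$ with $\norm{Dg^N(x_0)u_0}\ge L^{0.95N}$. Put $x_k=g^k(x_0)$, and define unit vectors $u_k$ and numbers $0<a_k\le L$ by $Dg(x_k)u_k=a_ku_{k+1}$. For $0\le k\le N$, set
\[
S_k=\log_L(a_0\cdots a_{k-1})-\tfrac45k,\qquad U_k=\max_{0\le m\le k}S_m,\qquad V_k=\min_{k\le m\le N}S_m .
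\]
Thus $V_k\le S_k\le U_k$. The increments of $S$ are at most $\frac15$, so those of $U$ and $V$ lie in $[0,\frac15]$. The total increase of each of $U$ and $V$ is at least $S_N-S_0\ge\frac3{20}N$. Hence each has at least $\frac34N$ nonzero increments. If $U_{k-1}<U_k$ then $U_k=S_k$, and if $V_k<V_{k+1}$ then $V_k=S_k$. So $U_k=S_k=V_k$ for at least $\frac12N-1>L^{34}$ indices $k$.

We can cover $\T^2\times\mathbb S^1$ by at most $L^{34}$ products of a square and an arc, each factor of diameter at most $L^{-11}$. Therefore two of these indices, $i<j$, satisfy
\begin{equation}\label{eq:return}
\dist(x_i,x_j)\le L^{-11},\qquad\norm{u_i-u_j}\le L^{-11}.
\end{equation}

\emph{Step 2: boxes.} Let $B_k=[-\sigma_k,\sigma_k]\times[-\tau_k,\tau_k]$, where
\[
\sigma_k=L^{-7-3(U_k-S_k)-2(S_k-V_k)},\qquad\tau_k=L^{-10-3(U_k-S_k)-4(S_k-V_k)} .
\]
Then $B_i=B_j$ and $\tau_j=L^{-10}$. Comparing exponents gives
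\begin{equation}\label{eq:shape}
\sigma_k\le L^{-7},\qquad L^4\sigma_k^2\le\tau_k\le L^{-3}\sigma_k .
\end{equation}
Since the increments of $U$ and $V$ lie in $[0,\frac15]$, and $S_{k+1}-S_k=\log_La_k-\frac45$, we have
\begin{align*}
\log_L(\sigma_{k+1}/\sigma_k)&\le(S_{k+1}-S_k)+2(V_{k+1}-V_k)\le\log_La_k-\tfrac25,\\
\log_L(\tau_k/\tau_{k+1})&\le(S_{k+1}-S_k)+3(U_{k+1}-U_k)\le\log_La_k-\tfrac15 .
\end{align*}
As $L^{1/5}\ge4$, it follows that
\begin{equation}\label{eq:step}
\sigma_{k+1}/a_k\le\sigma_k/4,\qquad\tau_k/a_k\le\tau_{k+1}/4 .
\end{equation}

\emph{Step 3: charts.} Define $\Phi_k:\R^2\to\T^2$ by $\Phi_k(s,t)=x_k+su_k+tu_k^\perp$. Let $g_k:\R^2\to\R^2$ be the lift with $g\Phi_k=\Phi_{k+1}g_k$ and $g_k(0)=0$. The matrix $Dg_k(0)$ has first column $(a_k,0)$, determinant $1$ and norm at most $L$. So we can write
\begin{equation}\label{eq:chart}
g_k(s,t)=\bigl(a_ks+b_kt,\ t/a_k\bigr)+\bigl(E_k(s,t),E_k'(s,t)\bigr),\qquad|b_k|\le L,\quad1/a_k\le L .
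\end{equation}
By Taylor's formula, \eqref{eq:shape} and \eqref{eq:step}, both $|E_k|$ and $|E_k'|$ are bounded on $B_k$ by $L^3\sigma_k^2\le\tau_k/L\le\tau_{k+1}/4$.

By \eqref{eq:return}, $\Phi_j=\Phi_i\Psi$ for an isometry $\Psi$ of $\R^2$ that moves the points of the unit disc by at most $2L^{-11}\le\tau_j/4$. The set $g_{j-1}(B_{j-1})$ lies in the unit disc. We replace $g_{j-1}$ by $\Psi g_{j-1}$ and $\Phi_j$ by $\Phi_i$, and from now on identify the index $j$ with $i$. The relations $g\Phi_k=\Phi_{k+1}g_k$ and \eqref{eq:chart} then hold cyclically for $i\le k<j$, with the same $a_k$ and $b_k$, and with
\[
|E_k|,\ |E_k'|\le\tau_{k+1}/2\quad\text{on }B_k .
\]

\emph{Step 4: the fixed point.} For $(s_k,t_k)_k\in B_i\times\dots\times B_{j-1}$, define $(\hat s_k,\hat t_k)_k$ by
\[
\hat s_k=\frac{s_{k+1}-b_kt_k-E_k(s_k,t_k)}{a_k},\qquad\hat t_{k+1}=\frac{t_k}{a_k}+E_k'(s_k,t_k).
\]
By \eqref{eq:shape} and \eqref{eq:step},
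\[
|\hat s_k|\le\frac{2\sigma_{k+1}}{a_k}+L^2\tau_k\le\frac{\sigma_k}2+\frac{\sigma_k}L\le\sigma_k,\qquad
|\hat t_{k+1}|\le\frac{\tau_{k+1}}4+\frac{\tau_{k+1}}2\le\tau_{k+1}.
\]
We have thus defined a continuous map of the product of the boxes into itself. By Brouwer's theorem it has a fixed point. By \eqref{eq:chart}, this fixed point satisfies $g_k(s_k,t_k)=(s_{k+1},t_{k+1})$ cyclically. Hence $\Phi_i(s_i,t_i)$ is fixed by $g^{j-i}$.
\end{proof}

\subsection{The growth gap}

Let $f$ be a $C^r$ diffeomorphism of $\T^2$, $r\ge2$, with $\det Df\equiv1$. For $n\geq1$ set
\[
\Gamma_n=\max_{0\le k\le n}\norm{Df^k},\qquad L_n=Kn\Gamma_n,\qquad\text{where }K=\max(2^{10},\norm{D^2f}).
\]

\begin{lem}\label{lem:higher}
For each integer $1\le s\le r$ there is $C_s$ such that $\norm{D^sf^n}\le L_n^{C_s}$ for all $n\geq1$. One can take $C_1=1$ and $C_2=3$.
\end{lem}

\begin{proof}
The case $s=1$ is clear. For $s\ge2$, the chain rule gives $D^sf^{k+1}=(Df\circ f^k)D^sf^k+P_k$. Here $P_k$ is a universal polynomial in the derivatives of $f$ of order at most $s$, evaluated at $f^k$, and the derivatives of $f^k$ of order less than $s$. Hence
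\[
D^sf^n=\sum_{k=0}^{n-1}(Df^{n-1-k}\circ f^{k+1})P_k,\qquad\norm{D^sf^n}\le n\Gamma_n\max_{k<n}\norm{P_k}.
\]
For $s=2$ we have $\norm{P_k}\le K\Gamma_n^2$. The general case follows by induction on $s$, since $L_n\geq2$ is increasing in $n$.
\end{proof}

\begin{cor}\label{cor:gap}
If $f$ has no periodic point, then there is $C>0$ such that
\[
\frac{\ln L_n}n\le0.99\,\frac{\ln L_m}m\qquad\text{whenever }m\geq1\text{ and }n\ge e^{Cm}.
\]
\end{cor}

\begin{proof}
By Lemma \ref{lem:higher}, Proposition \ref{prop:closing} applies to $g=f^m$ and $L=L_m$. Together with the trivial bound $\norm{Dg^N}\le L^N$ for $N<L^{35}$, it gives $\log_L\norm{Dg^N}\le0.95N+L^{35}$ for all $N\ge0$. For $k\le n$ we have $\norm{Df^k}\le L\norm{Dg^{\lfloor k/m\rfloor}}$. Therefore
\[
\log_LL_n\le0.95\,\frac nm+\bigl(L^{35}+1+\ln(Kn)\bigr).
\]
Since $L\le Km\norm{Df}^m$ grows at most exponentially in $m$, the bracket is at most $0.04\,n/m$ when $n\ge e^{Cm}$ and $C$ is large.
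\end{proof}

\section{Proofs of Theorem \ref{thm:holder} and Theorem \ref{thm:smooth}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:holder}}

Let $M\ge1$ be a H\"older constant of $f$. By induction, $\dist(f^n(x),f^n(y))\le M^n\dist(x,y)^{a^n}$. Along a sequence realizing \eqref{eq:strong} we have $\delta_n\to0$, and Corollary \ref{cor:disp} gives
\[
d_{C^0}(f^n,\Id)\le\delta_n+M^n\delta_n^{a^n}\le\delta_n+C_0\exp\Bigl(n\ln M+\tfrac12a^n\ln\norm{n\omega}_{\T^2}\Bigr)\longrightarrow0 .\qquad\square
\]

\subsection{Proof of Theorem \ref{thm:smooth}}

In view of Lemma \ref{lem:arith}, it remains to deduce rigidity from \eqref{eq:arith}. Since $f$ has no periodic point, Corollary \ref{cor:gap} applies to $(m,n)=(n_j,n_{j+1})$ for all large $j$. Hence $\sum_jn_j^{-1}\ln L_{n_j}<\infty$. The series in \eqref{eq:arith} diverges, so $\ln L_n/\ln(1/\norm{n\omega}_{\T^2})\to0$ as $n$ runs through some subsequence of $(n_j)$. As $L_n\geq2$, along this subsequence
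\begin{equation}\label{eq:win}
L_n^A\norm{n\omega}_{\T^2}\to0\qquad\text{for every }A\ge0 .
\end{equation}
By Corollary \ref{cor:disp},
\[
d_{C^0}(f^n,\Id)\le2C_0L_n\norm{n\omega}_{\T^2}^{1/2}\to0 .
\]
So for large $n$ in the subsequence we can write $f^n=\Id+\varphi_n$, with $\varphi_n:\T^2\to\R^2$ and $\norm{\varphi_n}_{C^0}=d_{C^0}(f^n,\Id)$. Fix an integer $2\le s\le r$. By Lemma \ref{lem:higher}, $\norm{\varphi_n}_{C^s}$ is bounded by a fixed power of $L_n$. Thus \eqref{eq:interp} gives
\[
\norm{\varphi_n}_{C^{s-1}}\le L_n^{A_s}\norm{n\omega}_{\T^2}^{1/(2s)}
\]
with $A_s$ independent of $n$, and this tends to $0$ by \eqref{eq:win}. The subsequence does not depend on $s$, so the case $r=\infty$ is covered as well. \qed

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

Write $T_\omega(z)=z+\omega$, let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and put $u=e_1+e_2$. Let $\mathcal G$ be the group generated by the translations of $\R^d$ and the shears $z\mapsto z+\gamma\sin(2\pi mz_j)e_i$, where $i\ne j$, $m\in\Z$ and $\gamma\in\R$. Every element of $\mathcal G$ preserves volume, commutes with integer translations, and extends to a biholomorphism of $\C^d$.

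\begin{lem}\label{lem:shear}
For every integer $q\ge1$ and every irrational $t>0$, there is $G\in\mathcal G$ commuting with the translations by $q^{-1}\Z^d$ and such that $G(0)=0$, $G(tu)=tu/2$ and $d_{C^0}(G,\Id)\le2t$.
\end{lem}

\begin{proof}
Since $t$ is irrational, there are multiples $m,m'$ of $q$ with $\sin(2\pi mt)\ge\frac12$ and $\sin(\pi m't)\ge\frac12$. Take $G=G_2G_1$, where
\[
G_1(z)=z-\frac t2\,\frac{\sin(2\pi mz_2)}{\sin(2\pi mt)}\,e_1,\qquad
G_2(z)=z-\frac t2\,\frac{\sin(2\pi m'z_1)}{\sin(\pi m't)}\,e_2 .\qedhere
\]
\end{proof}

For each $n\ge1$, fix a finite cover of $\T^d$ by open balls of radius $1/n$. Let $\mathcal O_n$ be the set of homeomorphisms of $\T^d$ all of whose forward orbits meet all of these balls. By compactness the hitting times are bounded, and $\mathcal O_n$ is $C^0$-open. A homeomorphism is minimal if and only if it belongs to every $\mathcal O_n$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
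\emph{The induction.} Fix an irrational $\xi\in(0,1)$. We construct $H_n\in\mathcal G$, integers $q_n\ge n$, vectors $\omega_n\in q_n^{-1}\Z^d$ and numbers $\epsilon_n>0$, starting from $H_0=\Id$, $\omega_0=0$ and $q_0=\epsilon_0=1$. We write $F_n=H_n^{-1}T_{\omega_n}H_n$, and denote by $f_n$ the induced map of $\T^d$.

Given stage $n$, let $G$ be provided by Lemma \ref{lem:shear} for $q=q_n$ and $t=2^{-n}\xi$. Put $H_{n+1}=GH_n$. By induction,
\begin{equation}\label{eq:H}
H_{n+1}(0)=0,\qquad H_{n+1}(\xi u)=2^{-n-1}\xi u,\qquad d_{C^0}(H_{n+1},H_n)\le2^{1-n}.
\end{equation}
The map $H_{n+1}^{-1}T_\beta H_{n+1}$ and its inverse depend continuously on $\beta\in\R^d$, uniformly on each strip $\norm{\operatorname{Im}z}\le R$ of $\C^d$. For $\beta=\omega_n$ this map is $F_n$, because $G$ commutes with $T_{\omega_n}$. It induces an element of $\mathcal O_{n+1}$ for an open set of vectors $\beta$. This set is dense, since it contains every $\beta$ for which $T_\beta$ is minimal on $\T^d$. We can therefore choose $\omega_{n+1}\in\Q^d$ such that $f_{n+1}\in\mathcal O_{n+1}$ and
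\begin{equation}\label{eq:close}
\norm{\omega_{n+1}-\omega_n}<\epsilon_n,\qquad\sup_{\norm{\operatorname{Im}z}\le n}\norm{F_{n+1}^{\pm1}(z)-F_n^{\pm1}(z)}<\epsilon_n .
\end{equation}
Let $q_{n+1}\ge n+1$ be a common denominator of $\omega_{n+1}$. Choose $\epsilon_{n+1}\le\epsilon_n/2$ so small that $2q_{n+1}\epsilon_{n+1}\le e^{-(n+1)q_{n+1}}$, and that $\mathcal O_{n+1}$ contains the closed $C^0$-ball of radius $2\epsilon_{n+1}$ about $f_{n+1}$.

\emph{The limit.} By \eqref{eq:close}, $\omega_n$ converges to some $\omega$, and $F_n$, $F_n^{-1}$ converge locally uniformly on $\C^d$ to mutually inverse entire maps $F$, $F^{-1}$. So $F$ induces a real-analytic volume-preserving diffeomorphism $f$ of $\T^d$. Since $d_{C^0}(f,f_n)\le2\epsilon_n$, the map $f$ lies in every $\mathcal O_n$ and is minimal. Since $\norm{q_n\omega}_{\T^d}\le2q_n\epsilon_n\le e^{-nq_n}$ for $n\geq1$, the vector $\omega$ is super-Liouvillean.

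By \eqref{eq:H}, $H_n$ converges uniformly on $\R^d$ to a map $H$ with $H-\Id$ periodic and $H(0)=H(\xi u)$. It induces a map $h$ of $\T^d$ that is homotopic to the identity, hence onto, but is not injective. Letting $n\to\infty$ in $H_nF_n=T_{\omega_n}H_n$ gives $HF=T_\omega H$. Thus $h$ is a semi-conjugacy. Moreover $F^k-\Id-k\omega$ is bounded uniformly in $k$, so $\omega$ is the rotation vector of $f$.

\emph{No conjugacy.} Suppose that $f=\psi T_\beta\psi^{-1}$ for a homeomorphism $\psi$ of $\T^d$. Then $T_\beta$ is minimal, and $p=h\psi$ satisfies $p(z+\beta)=p(z)+\omega$. For each $w$, the continuous map $z\mapsto p(z+w)-p(z)$ is $T_\beta$-invariant, hence constant. So $p-p(0)$ is a continuous endomorphism of $\T^d$. It is homotopic to the homeomorphism $\psi$, so its matrix belongs to $\mathrm{GL}(d,\Z)$. Therefore $p$ is injective, and so is $h$. This is a contradiction.
\end{proof}

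\begin{thebibliography}{99}

\bibitem{AK} D. V. Anosov and A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970).

\bibitem{A} A. Avila, B. Fayad, P. Le Calvez, D. Xu and Z. Zhang, \emph{On mixing diffeomorphisms of the disc}, Invent. Math. 220 (2020), 673--714. Numbering as in arXiv:1509.06906.

\bibitem{BCL} F. B\'eguin, S. Crovisier and F. Le Roux, \emph{Construction of curious minimal uniquely ergodic homeomorphisms on manifolds: the Denjoy--Rees technique}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 251--308.

\bibitem{Br} B. Bramham, \emph{Pseudo-rotations with sufficiently Liouvillean rotation number are $C^0$-rigid}, Invent. Math. 199 (2015), 561--580.

\bibitem{CWZ} Y. Chang, J. Wang and J. Zhou, \emph{Quantitative rigidity of pseudo-rotations on the two-torus and Sarnak's conjecture}, arXiv:2608.26976.

\bibitem{CP} V. Climenhaga and Ya. Pesin, \emph{Hadamard--Perron theorems and effective hyperbolicity}, Ergodic Theory Dynam. Systems 36 (2016), 23--63.

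\bibitem{F} J. Franks, \emph{Generalizations of the Poincar\'e--Birkhoff theorem}, Ann. of Math. 128 (1988), 139--151.

\bibitem{H} R. S. Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. 7 (1982), 65--222.

\bibitem{J} T. J\"ager, \emph{Linearization of conservative toral homeomorphisms}, Invent. Math. 176 (2009), 601--616.

\bibitem{K} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES 51 (1980), 137--173.

\bibitem{MZ} M. Misiurewicz and K. Ziemian, \emph{Rotation sets for maps of tori}, J. London Math. Soc. 40 (1989), 490--506.

\bibitem{NS} A. Norton and D. Sullivan, \emph{Wandering domains and invariant conformal structures for mappings of the 2-torus}, Ann. Acad. Sci. Fenn. Math. 21 (1996), 51--68.

\bibitem{P} V. A. Pliss, \emph{On a conjecture of Smale}, Differ. Uravn. 8 (1972), 268--282.

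\bibitem{WYa} J. Wang and H. Yang, \emph{A question of Norton--Sullivan in the analytic case}, arXiv:1809.07284.

\bibitem{WY} J. Wang and P. Yu, \emph{Rigidity and non-rigidity of disk pseudo-rotations below $C^2$}, arXiv:2611.25362.

\bibitem{WZ} J. Wang and Z. Zhang, \emph{The rigidity of pseudo-rotations on the two-torus and a question of Norton--Sullivan}, Geom. Funct. Anal. 28 (2018). Numbering as in the 2017 preprint arXiv:1708.02529.

\bibitem{ZG} P. Zgliczy\'nski and M. Gidea, \emph{Covering relations for multidimensional dynamical systems}, J. Differential Equations 202 (2004), 32--58.

\end{thebibliography}

\end{document}
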